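\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title{$8/3$-Colorability of Subcubic Graphs\\ without Triangles and 5-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subcubic graph with no cycle of length three or five has fractional chromatic number at most $8/3$. This confirms a conjecture of Cames van Batenburg, Goedgebeur and Joret for all graphs without 5-cycles, and in particular for girth at least six, where the previous bound was $11/4$. The proof does not use a computer.
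\end{abstract}

\section{Introduction}

The fractional chromatic number measures how evenly the independent sets of a graph can cover its vertices. A graph $G$ is \emph{fractionally $k$-colorable} if it satisfies one of the following conditions, which are equivalent by linear programming duality~\cite{SU}.
\begin{itemize}
\item Some random independent set contains each vertex of $G$ with probability at least $1/k$.
\item Whatever non-negative weights are given to the vertices, some independent set carries at least $1/k$ of the total weight.
\end{itemize}
The least such $k$ is the \emph{fractional chromatic number} $\chi_f(G)$. An upper bound on $\chi_f(G)$ is thus a weighted form of a lower bound on the independence number, and one would like to know which unweighted bounds survive the introduction of weights.

This question has received much attention for triangle-free graphs that are \emph{subcubic}, that is, of maximum degree at most three. Staton~\cite{Staton} showed that such a graph on $n$ vertices has independence number at least $5n/14$. The weighted form $\chi_f\le 14/5$ was conjectured by Heckman and Thomas~\cite{HT1} and proved by Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV}. The constant $5/14$ is due to sporadic examples only. Heckman and Thomas~\cite{HT2} raised it to $3/8$ for planar graphs. Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ} proved the bound $3n/8$ whenever six specific graphs $F_{11}$, $F_{14}^{(1)}$, $F_{14}^{(2)}$, $F_{19}^{(1)}$, $F_{19}^{(2)}$ and $F_{22}$ are excluded as subgraphs, and they asked for the weighted form.

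\begin{conjecture}[Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ}]\label{conj}
If a subcubic triangle-free graph contains none of these six graphs as a subgraph, then it is fractionally $8/3$-colorable.
\end{conjecture}

Dvo\v{r}\'ak, Lidick\'y and Postle~\cite{DLP} gave a computer-assisted proof that excluding $F_{14}^{(1)}$ and $F_{14}^{(2)}$ gives $\chi_f\le 11/4$. As far as we know, this was also the best bound for girth six. For larger girth, Hatami and Zhu~\cite{HZ} gave a decreasing sequence of bounds, which is still slightly above $8/3$ at girth~$15$. Kardo\v{s}, Kr\'al' and Volec~\cite{KKV} obtained $2.2978$ for sufficiently large girth.

Each of the six exceptional graphs contains a 5-cycle. We show that any counterexample to Conjecture~\ref{conj} must contain one as well.

\begin{theorem}\label{thm-main}
Every subcubic graph with no triangle and no $5$-cycle is fractionally $8/3$-colorable.
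\end{theorem}

\begin{corollary}\label{cor-girth}
Every subcubic graph of girth at least six is fractionally $8/3$-colorable.
\end{corollary}

Even for uniform weights, the only proof of Corollary~\ref{cor-girth} known to us goes through the main theorem of~\cite{CGJ}. Our proof uses no earlier result apart from linear programming duality. We do not settle Conjecture~\ref{conj} for graphs that contain 5-cycles; the inequality on which we rely fails already for $C_5$. Nor do we claim that $8/3$ is optimal in Theorem~\ref{thm-main}, but it cannot be lowered below $13/5$, as there are cubic graphs of girth seven with $26$ vertices and independence number~$10$ (see~\cite{CGJ}).

The proofs in~\cite{DSV,DLP} are inductive and demand extra colors for vertices of degree two. This creates exceptional graphs, $176$ of them in~\cite{DLP}. We instead examine an optimal fractional coloring together with an optimal dual weighting. Every color class is then an independent set $I$ of maximum weight, and all vertices are covered equally often. The argument has four steps.
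\begin{itemize}
\item The vertices with exactly two neighbors in $I$ are viewed as the edges of an auxiliary graph, which we call a network. Each path of the network that corresponds to an independent set gives a linear inequality for the weights.
\item A counting argument shows that every pendant tree of the network contains such a path, and that the path can be chosen to avoid the neighbor of a prescribed edge (Section~\ref{sec-branch}).
\item We deal with the components of the network, first the trees (Section~\ref{sec-tree}) and then those containing cycles (Section~\ref{sec-cycle}).
\item We average over $I$ (Section~\ref{sec-final}). One configuration causes a loss, which is recovered from other color classes.
\end{itemize}
Exchange arguments on a maximum independent set go back to Staton~\cite{Staton}. Linear inequalities between a vertex and its neighborhood in a random independent set were used for fractional coloring by Molloy and Reed~\cite[Chapter~21]{MR} and by Pirot and Sereni~\cite{PS}. The count in Section~\ref{sec-branch} is in the spirit of Haxell's alternating trees~\cite{Haxell}.

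\section{Preliminaries}

Throughout the paper, $G$ is a subcubic graph with no triangle and no 5-cycle. The words \emph{adjacent} and \emph{neighbor} always refer to $G$, and $N(X)$ is the set of vertices with a neighbor in $X$. A closed walk of length three or five contains a triangle or a 5-cycle. Hence, when we exhibit such a cycle, there is no need to check that its vertices are distinct.

Let $w$ be a non-negative weight function on $V(G)$, extended to sets by summation, and let $I$ be an independent set of maximum weight. Comparing $I$ with $(I\setminus N(X))\cup X$ gives the following.

\begin{observation}\label{obs-exchange}
If $X\subseteq V(G)\setminus I$ is independent, then $w(X)\le w(N(X)\cap I)$.
\end{observation}

A vertex outside $I$ is \emph{private} if it has exactly one neighbor in $I$, and it is a \emph{link} if it has exactly two. A neighbor that does not belong to $I$ is called \emph{outer}. Let $J_1$ be the set of private vertices and $J_2$ the set of links. Our goal is the inequality
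\begin{equation}\label{eq-goal}
2w(J_1)+w(J_2)\le 2w(I),
\end{equation}
up to an error term that is harmless on average.

\subsection{Networks}

\begin{definition}\label{def-network}
A \emph{network} is a multigraph $H$, each of whose vertices has degree one (a \emph{leaf}) or three (a \emph{junction}), with the following additional structure.
\begin{itemize}
\item Each vertex of $H$ \emph{represents} a vertex of $I$. The edges of $H$ are distinct links, and the ends of an edge represent its two neighbors in $I$.
\item Each leaf $\ell$ has a \emph{package} $K_\ell$, which is an independent subset of $V(G)\setminus I$ containing no edge of $H$. If $K_\ell\ne\emptyset$, then one of its elements is the \emph{tag} of $\ell$. The tag is adjacent to the vertex represented by $\ell$. No other element of $K_\ell$ has a neighbor that is an edge of $H$ or lies in a package.
\item A tag is \emph{exceptional} if it is the tag of two leaves that represent different vertices. No two exceptional tags are adjacent.
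\end{itemize}
\end{definition}

Note that the edges of $H$ are vertices of $G$. In the network to which we eventually apply our results, every package has at most one element; larger packages arise only in Lemma~\ref{lem-stuck}. Since $G$ is subcubic, the following facts hold, and we use them without further reference.
\begin{itemize}
\item An edge of $H$ or an exceptional tag has at most one outer neighbor.
\item Any other tag has at most two outer neighbors. It is the tag of at most two leaves, and these represent the same vertex.
\end{itemize}
We say that an edge of $H$ is \emph{attached} to the two vertices represented by its ends, and that the tag of a leaf is \emph{attached} to the vertex represented by that leaf. The absence of triangles and 5-cycles gives the next observation.

\begin{observation}\label{obs-near}
Let $a$ and $a'$ be edges or tags attached to $u$ and $u'$, respectively. If $u=u'$, or if $u$ and $u'$ have a common neighbor, then $a$ and $a'$ are not adjacent.
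\end{observation}

The \emph{cost} of a junction $v$ representing $u$ is $c(v)=w(u)$. The \emph{cost} of a leaf $\ell$ representing $u$ is
\[
c(\ell)=w(M_\ell)-w(K_\ell),\qquad\text{where }M_\ell=\{u\}\cup(N(K_\ell)\cap I).
\]
Most of the paper is spent on the proof of the following theorem.

\begin{theorem}\label{thm-network}
Every network $H$ satisfies
\[
w(E(H))\le 2\sum_{v\text{ a junction}}c(v)+\sum_{\ell\text{ a leaf}}c(\ell).
\]
\end{theorem}

\subsection{Clean paths}

We say that a path $P$ of $H$ \emph{contains} its edges and the tags of its leaves. It is \emph{clean} if these vertices of $G$ form an independent set. The two leaves of $P$ are allowed to have the same tag.

\begin{observation}\label{obs-path}
Every clean path $P$ satisfies $w(E(P))\le c(V(P))$.
\end{observation}
\begin{proof}
The edges of $P$ and the packages of its leaves together form an independent set, to which we apply Observation~\ref{obs-exchange}. This gives the claim at once if $P$ has at most one leaf. If it has two leaves $\ell$ and $\ell'$, then we also use
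\[
w(M_\ell\cup M_{\ell'})-w(K_\ell\cup K_{\ell'})\le c(\ell)+c(\ell').
\]
This holds because $w(K_\ell\cap K_{\ell'})\le w(M_\ell\cap M_{\ell'})$, again by Observation~\ref{obs-exchange}.
\end{proof}

A \emph{cherry} consists of a junction, two edges joining it to leaves, and these leaves. The two edges are its \emph{terminal edges}, and the third edge at the junction is its \emph{stem}. A network is \emph{stuck} if it satisfies both of the following conditions.
\begin{itemize}
\item[(S1)] No path between two leaves is clean.
\item[(S2)] Suppose the stem of a cherry leads from the cherry to a junction that is joined to a leaf. Then this leaf does not have a tag adjacent to both terminal edges of the cherry.
\end{itemize}

\begin{lemma}\label{lem-stuck}
A counterexample to Theorem~\ref{thm-network} with the fewest edges is stuck.
\end{lemma}
\begin{proof}
Suppose $P$ is a clean path between two leaves. Delete the edges and the leaves of $P$. Each junction of $P$ becomes a leaf, which we give the empty package, so that its cost is unchanged. Adding the inequality for this smaller network to Observation~\ref{obs-path} gives the inequality for $H$.

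Now suppose (S2) fails. Let the cherry have junction $v$, terminal edges $x$ and $x'$ leading to leaves $\ell$ and $\ell'$, and stem $y$ leading to a junction $v'$. Let $z$ join $v'$ to a leaf $m$ whose tag $b$ is adjacent to $x$ and $x'$. Delete $x,x',y,z$ and $v,\ell,\ell',m$, and make $v'$ a leaf with package $K_m\cup\{z\}$ and tag $z$. The outer neighbors of $b$ are $x$ and $x'$, which are now neither edges nor elements of packages. The new tag is not exceptional. So the result is a network, and the cost of its new leaf is at most $c(v')+c(m)-w(z)$, where $c$ denotes costs in $H$. The path with edges $y,x$ and the path with the single edge $x'$ are clean by Observation~\ref{obs-near}. Hence
\[
w(y)+w(x)+w(x')\le c(v')+2c(v)+c(\ell)+c(\ell').
\]
Adding this to the inequality for the smaller network again gives the inequality for $H$.
\end{proof}

\section{Branches}\label{sec-branch}

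In this section and the next, $H$ is a stuck network. The weights play no role.

Give an edge $r$ of $H$ a direction. Suppose the component of $H-r$ containing the head of $r$ is a tree and does not contain the tail of $r$. Then $r$ together with this tree is a \emph{branch} $B$ with \emph{root} $r$. We do not count the tail of $r$ as a vertex of $B$. We direct the other edges of $B$ away from $r$, and speak of the parent, children, sibling and ancestors of an edge in the usual way.

An edge of $B$ is \emph{terminal} if its head is a leaf, and \emph{inner} otherwise. The \emph{tag of a terminal edge} is the tag of its head. The branch is \emph{trivial} if its root is terminal. We write $U(B)$ for the set of edges of $B$ and tags of leaves of $B$. A \emph{route} of $B$ is a path that starts with $r$ and ends in a leaf of $B$. A route contains its edges and the tag of its last leaf, and it is \emph{clean} if these form an independent set.

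We first describe the smallest branches.

\begin{lemma}\label{lem-cherry}
Let $x$ and $x'$ be the terminal edges of a cherry with stem $y$.
\begin{itemize}
\item[(a)] The edges $x$ and $x'$ have tags $t$ and $t'$, and these are adjacent.
\item[(b)] Suppose $y$ leads from the cherry to a junction, and an edge $z$ joins this junction to a leaf. Then this leaf has a tag $b$ and, after possibly exchanging the two terminal edges, $t$ is adjacent to $z$ and $x'$ is adjacent to $b$.
\end{itemize}
\end{lemma}
\begin{proof}
The path with edges $x,x'$ is not clean, so (a) follows from Observation~\ref{obs-near}.

For (b), the path with edges $x,y,z$ is not clean. By Observation~\ref{obs-near}, one of $xb$, $tb$, $tz$ is an edge of $G$. Likewise, one of $x'b$, $t'b$, $t'z$ is an edge of $G$. The pair $xb,x'b$ is excluded by (S2). The pairs $tb,t'b$ and $tz,t'z$ give a triangle. The pairs $tb,x'b$ and $tb,t'z$ give a 5-cycle, as do their mirror images. Only the stated outcome and its mirror image remain.
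\end{proof}

The next observation follows from Lemma~\ref{lem-cherry}(a) and (S1).

\begin{observation}\label{obs-sibling}
Let $x$ be a terminal edge of a non-trivial branch, and let $B'$ be the branch rooted at its sibling. Suppose $B'$ is trivial or has a clean route containing no neighbor of $x$. Then $x$ has a tag, and this tag has a neighbor in $U(B')$.
\end{observation}

We now ask how many vertices are needed to meet all clean routes of a non-trivial branch $B$. A set $S$ is \emph{admissible} for $B$ if
\begin{itemize}
\item $S$ consists of edges of $H$ not in $B$, and possibly the tag $s$ of one leaf not in $B$;
\item $s$, if present, is not adjacent to any exceptional tag in $U(B)$; and
\item the root of $B$ has no neighbor in $S$.
\end{itemize}
Put $Y=N(S)\cap U(B)$. We say that $S$ \emph{blocks} $B$ if every clean route of $B$ contains a vertex of $Y$. An \emph{exploration} is an independent set of inner edges of $B$ that is disjoint from $Y$, contains the root, and contains the ancestors of each of its elements. An edge $z$ of $B$ is \emph{idle} if it is adjacent neither to an edge of $B$ nor to the tag of a leaf below $z$.

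\begin{lemma}\label{lem-count}
If an admissible set $S$ blocks a non-trivial branch $B$, then $|Y|\ge 2$. If moreover some exploration $X_0$ contains an idle edge and is properly contained in another exploration, then $|Y|\ge3$.
\end{lemma}
\begin{proof}
We use induction on the number of edges of $B$. An edge of $H$ has at most one outer neighbor, so the induction hypothesis gives the following.
\begin{itemize}
\item[($*$)] Let $B'$ be a non-trivial branch properly contained in $B$, and let $z$ be an edge outside $B'$ that is not adjacent to its root. Then $B'$ has a clean route containing no neighbor of $z$.
\end{itemize}
Thus Observation~\ref{obs-sibling} applies to every terminal edge $x$ of $B$. In particular, if the tag of $x$ is exceptional, then its only outer neighbor lies in the branch rooted at the sibling of $x$. This neighbor is not an ancestor of $x$, and by admissibility it is not in $S$. Hence an exceptional tag of $x$ is neither in $Y$ nor adjacent to an ancestor of $x$.

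For the first claim, let $X$ be a largest exploration, and let $y\in X$ have no child in $X$. For the second claim, let $X$ be a largest exploration containing $X_0$, and let $y\in X\setminus X_0$ have no child in $X$. Put $X'=X\setminus\{y\}$.

If $y$ is adjacent to an inner edge $q\notin Y$ of $B$ whose parent is in $X$, let $\Gamma=\{y,q\}$; otherwise let $\Gamma=\{y\}$. In the former case the parent of $q$ is not $y$, and $y$ is the only outer neighbor of $q$. So $X'\cup\{q\}$ is another largest exploration, and it contains $X_0$ when we are proving the second claim.

Let $F$ be the set of edges not in $X'\cup\Gamma$ whose parent is in $X'\cup\Gamma$. Every inner edge has two children, so
\begin{equation}\label{eq-frontier}
|F|=|X'|+|\Gamma|+1.
\end{equation}
Call an edge of $F$ \emph{open} if it is not in $Y$ and has no neighbor in $X'$. No edge is adjacent to its parent. By the maximality of $X$, and of $X'\cup\{q\}$ if $q$ exists, every open edge is therefore terminal.

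The edges of the route ending with an open edge $x$ are pairwise non-adjacent and avoid $Y$. Since $S$ blocks $B$, the tag of $x$ is in $Y$ or is adjacent to an ancestor of $x$. By Observation~\ref{obs-near}, such an ancestor is not the parent of $x$, so it belongs to $X'$. In particular, the tag of $x$ is not exceptional.

Place a token on each vertex of $Y$. For each $z\in X'$ that is not idle, place a token on the outer neighbor of $z$. Every edge of $F$ that is not open receives a token, and so does the tag of every open edge. Let $D$ be the set of tags that belong to two open edges but receive only one token. If $i$ is the number of idle edges in $X'$, then $|F|\le |Y|+|X'|-i+|D|$. By~\eqref{eq-frontier},
\[
|Y|\ge |\Gamma|+1+i-|D|.
\]
It remains to show that $|D|\le|\Gamma|-1$. We first claim that if $t\in D$, then $\Gamma=\{y,q\}$, and $t$ is the tag of a child of $y$ and of a child of $q$.

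\begin{subproof}
Let $x_1$ and $x_2$ be the open edges with tag $t$, and let $P$ be the path between their leaves. These leaves represent the same vertex. As $t$ has only one token, either $t\in Y$ or $t$ is adjacent to a common ancestor of $x_1$ and $x_2$. Such an ancestor does not lie on $P$. An edge of $P$ in $X'$ that is adjacent to $t$ would give $t$ a second token, so there is none.

Any edge of $P$ in $\Gamma$ is the parent of $x_1$ or $x_2$. By Observation~\ref{obs-near}, such an edge is adjacent to none of $t$, $x_1$, $x_2$, and these three vertices are pairwise non-adjacent. Neither $x_1$, $x_2$ nor an edge of $\Gamma$ has a neighbor in $X'$. Since $P$ is not clean, it must contain both $y$ and $q$.
\end{subproof}

We are done unless $\Gamma=\{y,q\}$ and $|D|=2$, so suppose that $D=\{t,t'\}$. Then $y$ and $q$ are the stems of two cherries, each with tags $t$ and $t'$. No other leaf has one of these tags, so neither of them is in $S$. By Lemma~\ref{lem-cherry}(a), $t$ and $t'$ are adjacent. The other outer neighbor of each of them is in $S$ or is a common ancestor of $y$ and $q$.

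The edges $y$ and $q$ are adjacent, so they are not siblings. The rest of the argument is symmetric in $y$ and $q$, so we may assume that the branch $B^*$ rooted at the sibling of $y$ does not contain $q$. Neither $t$ nor $t'$ is adjacent to an edge of $B^*$, so $B^*$ is non-trivial by Lemma~\ref{lem-cherry}(b).

The set $S$ contains at most one tag, and $G$ is triangle-free. Hence we may assume that $t'$ is not adjacent to a tag in $S$. Then $y$ and $t'$ have no neighbor in $U(B^*)$. Let $x'$ be the child of $y$ with tag $t'$. By Observation~\ref{obs-near} and ($*$), $B^*$ has a clean route containing no neighbor of $x'$. Together with $y$ and $x'$, this route forms a clean path between two leaves, contrary to (S1).
\end{proof}

We record three consequences.

\begin{corollary}\label{cor-routes}
Let $B$ be a non-trivial branch.
\begin{itemize}
\item[(a)] The branch $B$ has a clean route. If $z$ is an edge outside $B$ that is not adjacent to the root, then this route can be chosen to contain no neighbor of $z$.
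\item[(b)] Every terminal edge of $B$ has a tag, and this tag has a neighbor in $U(B')$, where $B'$ is the branch rooted at the sibling of the edge.
\item[(c)] Suppose an admissible set blocks $B$ and $|Y|\le2$. If $R$ is a clean route with no edge in $Y$, then only the last two edges of $R$ can be idle.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), apply Lemma~\ref{lem-count} with $S=\emptyset$ or $S=\{z\}$. Part (b) follows from (a) and Observation~\ref{obs-sibling}. For (c), an earlier idle edge and its ancestors would form an exploration that can be extended by the next edge of $R$.
\end{proof}

\section{Tree components}\label{sec-tree}

We now show that no component of a stuck network is a tree. Suppose that $T$ is such a component. Every edge of $T$, taken in either direction, is the root of a branch. By (S1) and Observation~\ref{obs-near}, $T$ is not a single edge.

\begin{lemma}\label{lem-noexc}
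No leaf of $T$ has an exceptional tag.
\end{lemma}
\begin{proof}
Suppose a leaf has an exceptional tag $t$, and let $B$ be the branch whose root is directed away from this leaf. The set $\{t\}$ is admissible for $B$, and it blocks $B$ by (S1). But $t$ has at most one outer neighbor, contrary to Lemma~\ref{lem-count}.
\end{proof}

Next we look at the junction to which a cherry is joined. The first case takes the most work.

\begin{lemma}\label{lem-cherryleaf}
The stem of a cherry of $T$ does not lead from the cherry to a junction that is joined to a leaf.
\end{lemma}
\begin{proof}
Suppose the edges $d$, $z$ and $r$ leave a junction $v$, where $d$ is the stem of a cherry at its other end and $z$ is terminal. By Lemma~\ref{lem-cherry}, we can name the terminal edges $x,x'$ of the cherry, their tags $t,t'$ and the tag $b$ of $z$ so that
\[
tt',\ tz,\ x'b\in E(G).
\]
In particular, the outer neighbors of $t$ are $t'$ and $z$. If $r$ were terminal, then by Lemma~\ref{lem-cherry}(b) it would be adjacent to $t'$. Then $z,t,t',r$ and the vertex represented by $v$ would form a 5-cycle. So the branch $B$ with root $r$ is non-trivial.

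The set $\{z,b\}$ is admissible for $B$ and blocks it. The corresponding set $Y$ has at most two elements, since $b$ has the outer neighbor $x'$ outside $B$. By Lemma~\ref{lem-count} applied to $\{b\}$, there is a clean route $R$ of $B$ containing no neighbor of $b$. This route must contain a neighbor of $z$, so its tag is $t$. Let $y,x_1$ be the last two edges of $R$, in this order, and let $Q$ be the set of its other edges. No edge of $R$ is in $Y$, and any edge of $B$ adjacent to $d$ or $x$ is idle. So Corollary~\ref{cor-routes}(c) gives
\begin{equation}\label{eq-Q}
\text{no edge of $Q$ is adjacent to $d$ or $x$.}
\end{equation}

The path between the two leaves with tag $t$ consists of $x$, $d$ and $R$, and it is not clean. By~\eqref{eq-Q} and Observation~\ref{obs-near}, $y$ must be adjacent to $d$. In particular, $y\ne r$ and $Q\neq\emptyset$. Let $B_1$ and $B_2$ be the branches rooted at the siblings of $x_1$ and $y$, respectively. By Corollary~\ref{cor-routes}(b), $t'\in U(B_1)$. We have now found two leaves with tag $t$ and two with tag $t'$, and there are no others.

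Neither $y$ nor $t$ has a neighbor in $U(B_2)$. By (S1), every clean route of $B_2$ therefore contains a neighbor of $x_1$. By Corollary~\ref{cor-routes}(a) and Observation~\ref{obs-near}, $B_2$ is a single terminal edge $z_1$, and its tag $b_1$ is adjacent to $x_1$. We claim that $B_1$ is trivial as well.

\begin{subproof}
Suppose not. The set $\{x_1,t\}$ is admissible for $B_1$ and blocks it, and its only possible neighbors in $U(B_1)$ are the tags $t'$ and $b_1$. By Lemma~\ref{lem-count} applied to $\{t\}$, some clean route $R_1$ of $B_1$ avoids $t'$, so its tag is $b_1$.

The path between the two leaves with tag $b_1$ consists of $z_1$, $y$ and $R_1$, and it is not clean. As the outer neighbor of $y$ is $d$, the edge $z_1$ must be adjacent to an edge of $R_1$. By Observation~\ref{obs-near}, this is not one of the last two edges of $R_1$. It is idle in $B_1$, contrary to Corollary~\ref{cor-routes}(c).
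\end{subproof}

Thus $y$ is the stem of a cherry with tags $t$ and $t'$. By Lemma~\ref{lem-cherry}(b), $z_1$ is adjacent to one of them, and this must be $t'$.

Let $B'$ be the branch whose root is the last edge of $Q$, directed towards $v$. The tag $b_1$ has at most one neighbor in $U(B')$, since it is adjacent to $x_1$. By Lemma~\ref{lem-count}, $B'$ has a clean route containing no neighbor of $b_1$. By (S1), this route contains a neighbor of $z_1$, namely $t'$. So it ends with $d,x'$ and passes through all of $Q$. It follows that $b_1$ has no neighbor in $Q$.

Now consider the path formed by $z$, $Q$ and $z_1$. The outer neighbors of $z$ and $z_1$ are $t$ and $t'$, which it does not contain, and neither $b$ nor $b_1$ has a neighbor in $Q$. As the path is not clean, $b$ is adjacent to $b_1$. So the outer neighbors of $b_1$ are $x_1$ and $b$.

Finally, consider the path formed by $x$, $d$, $Q$ and $z_1$, whose tags are $t$ and $b_1$. We have determined all outer neighbors of $t$, $d$, $z_1$ and $b_1$, and none of them is contained in this path. By~\eqref{eq-Q}, the path is clean, a contradiction.
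\end{proof}

\begin{lemma}\label{lem-twocherries}
The stems of two cherries of $T$ do not lead from the cherries to a common junction.
\end{lemma}
\begin{proof}
Suppose the edges $d$, $e$ and $r$ leave a junction $v$, where $d$ and $e$ are the stems of cherries at their other ends. By Lemma~\ref{lem-cherryleaf}, the branch with root $r$ is non-trivial. Let the cherry with stem $d$ have terminal edges $x,x'$ with tags $t,t'$. Let the cherry with stem $e$ have terminal edges $y,y'$ with tags $b,b'$. We claim that one of the two stems is adjacent to a tag of the other cherry.

\begin{subproof}
Suppose not. By (S1) and Observation~\ref{obs-near}, there is an edge of $G$ from each of the sets $\{x,t\}$ and $\{x',t'\}$ to each of the sets $\{y,b\}$ and $\{y',b'\}$. The four tags are distinct, as otherwise one of these edges would lie in a triangle. Since $tt',bb'\in E(G)$, each of the eight vertices has at most one neighbor in the other cherry. So the four edges form a perfect matching between the two cherries, and all outer neighbors of $x,t,x',t'$ are among the eight vertices.

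By Corollary~\ref{cor-routes}(a), the branch with root $r$ has a clean route $R$ containing no neighbor of $d$. By (S1), $R$ contains a neighbor of $\{x,t\}$ and a neighbor of $\{x',t'\}$. Both must be the tag of $R$, which is thus one of $t,t',b,b'$. But none of these four tags has a neighbor in both sets.
\end{subproof}

By symmetry, assume that $e$ is adjacent to $t'$. Let $B$ be the branch with root $x$, directed away from its leaf. The set $\{t\}$ is admissible for $B$ and blocks it, and $|Y|\le2$. The edge $e$ is idle, since by Observation~\ref{obs-near} its outer neighbor $t'$ is not the tag of a leaf below $e$.

The set $\{x,d,e,r\}$ is independent by Observation~\ref{obs-near}. The same observation shows that $t$ is adjacent to neither $x$ nor $d$. It is not adjacent to $e$, whose outer neighbor is $t'$. It is not adjacent to $r$ either, as then $e,t',t,r$ and the vertex represented by $v$ would form a 5-cycle. Hence both $\{x,d,e\}$ and $\{x,d,e,r\}$ are explorations. Lemma~\ref{lem-count} gives $|Y|\ge3$, a contradiction.
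\end{proof}

\begin{corollary}\label{cor-notree}
No component of a stuck network is a tree.
\end{corollary}
\begin{proof}
The tree $T$ has a junction. By Lemma~\ref{lem-cherryleaf} and the remark preceding Lemma~\ref{lem-noexc}, it suffices to consider the following two cases. If $T$ has only one junction, then its three tags form a triangle by Lemma~\ref{lem-cherry}(a). Otherwise, take a longest path consisting of junctions of $T$. Its first vertex is the junction of a cherry. Its second vertex is joined to a leaf or to a second cherry, contrary to Lemma~\ref{lem-cherryleaf} or Lemma~\ref{lem-twocherries}.
\end{proof}

\section{Components with cycles}\label{sec-cycle}

In a component that contains a cycle, we can split each edge of the cyclic part equally between its two ends.

\begin{proof}[Proof of Theorem~\ref{thm-network}]
Let $H$ be a counterexample with the fewest edges. It is stuck by Lemma~\ref{lem-stuck}, so each of its components contains a cycle by Corollary~\ref{cor-notree}. Let the \emph{core} of $H$ be obtained by repeatedly deleting vertices of degree one. Every vertex of the core is a junction of $H$ and has degree two or three in the core. The rest of $H$ consists of branches, one at each vertex of degree two in the core.

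For a branch $B$ whose root has a junction $v$ as its tail, and for a route $R$ of $B$, put
\begin{align*}
\varepsilon(B)&=w(E(B))-2\sum_{\text{junctions }u\text{ of }B}c(u)-\sum_{\text{leaves }\ell\text{ of }B}c(\ell),\\
\varepsilon(R)&=w(E(R))-c(V(R)\setminus\{v\}).
\end{align*}
We claim that $\varepsilon(B)\le\varepsilon(R)$ for every clean route $R$ of $B$.

\begin{subproof}
We use induction. Equality holds if $B$ is trivial. Otherwise, let the root $r$ have head $u$, and let $B_1$ and $B_2$ be the branches rooted at its children, where $R$ continues with a route $R_1$ of $B_1$. The branch $B_2$ has a clean route $R_2$, by Corollary~\ref{cor-routes}(a) if it is non-trivial. By induction and Observation~\ref{obs-path}, $\varepsilon(B_2)\le\varepsilon(R_2)\le c(u)$. Hence
\[
\varepsilon(B)=w(r)+\varepsilon(B_1)+\varepsilon(B_2)-2c(u)\le w(r)+\varepsilon(R_1)-c(u)=\varepsilon(R).\qedhere
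\]
\end{subproof}

Suppose $v$ has degree two in the core, and let $B_v$ be the branch at $v$. Let $y$ be an edge of the core joining $v$ to a junction $v'$. By Corollary~\ref{cor-routes}(a), or by Observation~\ref{obs-near} if $B_v$ is trivial, $B_v$ has a clean route containing no neighbor of $y$. This route and $y$ form a clean path, so the claim and Observation~\ref{obs-path} give
\begin{equation}\label{eq-core2}
w(y)+\varepsilon(B_v)\le c(v)+c(v').
\end{equation}
Suppose instead that $v$ has degree three in the core, with edges $y_1,y_2,y_3$ leading to $v_1,v_2,v_3$. These three links are pairwise non-adjacent, so Observation~\ref{obs-exchange} gives
\begin{equation}\label{eq-core3}
w(y_1)+w(y_2)+w(y_3)\le c(v)+c(v_1)+c(v_2)+c(v_3).
\end{equation}
Add all instances of~\eqref{eq-core2} and~\eqref{eq-core3}. On the left, the weight of each edge of the core appears twice, and so does each term $\varepsilon(B_v)$. On the right, the cost of each vertex of the core appears four times: $2+2$ times if its degree in the core is two, and $1+3$ times otherwise. Dividing by two gives the inequality of the theorem, a contradiction.
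\end{proof}

\section{Vertices with two private neighbors}\label{sec-final}

It remains to build a network from an optimal fractional coloring. A vertex of $I$ with one private neighbor can use that neighbor as a tag. A vertex with two private neighbors can use only one of them, and the resulting loss is the error term in~\eqref{eq-goal}.

Let $G$ be a counterexample to Theorem~\ref{thm-main} with the fewest vertices, and put $p=1/\chi_f(G)<3/8$. By duality, there is a weight function $w\geq 0$ with $w(V(G))=1/p$ such that the maximum weight of an independent set is $1$. All weights are positive, since deleting a vertex of weight zero would give a smaller counterexample.

There is also a random independent set $I$ that contains each vertex with probability at least $p$. After discarding vertices at random, we may assume that this probability is exactly $p$ for every vertex. Then $\mathbb{E}[w(I)]=1$, so $I$ always has maximum weight. As the weights are positive, $I$ is also always maximal.

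Let $j(v)=|N(v)\cap I|$. Then $\mathbb{E}[j(v)]\le3p$, and $j(v)=0$ exactly when $v\in I$. Consequently,
\begin{equation}\label{eq-lower}
\mathbb{E}\bigl[2w(J_1)+w(J_2)\bigr]=\mathbb{E}\Bigl[\sum_{v\notin I}(3-j(v))w(v)\Bigr]\ge\frac{3(1-p)-3p}{p}>2.
\end{equation}

Call a vertex $u$ a \emph{peak} if it has two neighbors $a$ and $a'$ with $w(u)\ge w(a)+w(a')$. We say that $a$ and $a'$ are its \emph{light} neighbors.

\begin{lemma}\label{lem-peak}
Let $u$ be a peak with light neighbors $a$ and $a'$. Then $u$ has a third neighbor $x$ with $w(x)\ge w(u)$, and $w(u)=w(a)+w(a')$. Moreover, whenever $u,x\notin I$, we have $a,a'\in I$, and this event has probability $1-2p$.
\end{lemma}
\begin{proof}
Suppose every neighbor of $u$ has smaller weight than $u$. By Observation~\ref{obs-exchange}, $j(u)\ge2$ whenever $u\notin I$. Then $3p\ge2(1-p)$, contrary to $p<3/8$. So $x$ exists.

Since $u$ and $x$ are adjacent, neither is in $I$ with probability $1-2p>0$. In this event, Observation~\ref{obs-exchange} gives $w(u)\le w(\{a,a'\}\cap I)$. Hence $a,a'\in I$ and $w(u)=w(a)+w(a')$.
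\end{proof}

In particular, the light neighbors of a peak are uniquely determined. We call $x$ the \emph{heavy} neighbor of $u$. The peak $u$ is \emph{special} unless $x$ is a peak whose heavy neighbor is $u$. Let $\Pi$ be the set of special peaks. Let $\Sigma$ be the random set of special peaks $u$ such that neither $u$ nor its heavy neighbor is in $I$.

\begin{lemma}\label{lem-error}
Every outcome of $I$ satisfies
\[
2w(J_1)+w(J_2)\le 2w(I)+\tfrac12w(\Pi\cap I)-w(\Sigma).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-peak}, each $s\in\Sigma$ is a link, and its weight equals the total weight of its two neighbors in $I$. Two adjacent vertices of $\Sigma$ would be the heavy neighbors of each other, so $\Sigma$ is independent.

A vertex $a\in I$ adjacent to $s\in\Sigma$ has no neighbor $s'\ne s$ that is private or belongs to $\Sigma$, as otherwise $\{s,s'\}$ would violate Observation~\ref{obs-exchange}. Hence the set $I_\Sigma=N(\Sigma)\cap I$ has weight $w(\Sigma)$, and its vertices have no private neighbors. For $u\in I$, let $A_u$ be the set of private neighbors of $u$. Observation~\ref{obs-exchange} gives $w(A_u)\le w(u)$.

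We form a network $H$ with edge set $L=J_2\setminus\Sigma$. A vertex $u\in I$ with three neighbors in $L$ is represented by a junction. Any other vertex $u\in I$ is represented by one leaf for each of its neighbors in $L$, so by at most two leaves. Their packages are chosen as follows.
\begin{itemize}
\item If $u$ is adjacent to $s\in\Sigma$, the package is $\{s\}$. The cost is $0$.
\item If $u\notin I_\Sigma$ and $A_u=\emptyset$, the package is empty. The cost is $w(u)$.
\item If $A_u=\{a\}$, the package is $\{a\}$. The cost is $w(u)-w(a)$.
\item If $A_u=\{a,a'\}$ with $w(a)\ge w(a')$, the package is $\{a\}$. Here $u$ is a peak, so the cost is $w(a')\le w(u)/2$, and there is only one leaf.
\end{itemize}
All exceptional tags belong to $\Sigma$, so $H$ is indeed a network.

In the last case, the peak $u$ is special. Otherwise its neighbor $x\in L$ is a peak with heavy neighbor $u$, and so the other neighbor $b$ of $x$ in $I$ satisfies $w(b)<w(x)$. The independent set $\{a,a',x\}$ then has weight $w(u)+w(x)>w(u)+w(b)$, contrary to Observation~\ref{obs-exchange}.

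Consider the right-hand side of Theorem~\ref{thm-network} for $H$. The vertices of $H$ representing $u\in I_\Sigma$ contribute nothing to it. Those representing $u\in I\setminus I_\Sigma$ contribute at most $2w(u)-2w(A_u)$, plus $w(u)/2$ if $u\in\Pi$. Therefore
\[
w(J_2)-w(\Sigma)\le 2w(I)-2w(\Sigma)-2w(J_1)+\tfrac12w(\Pi\cap I),
\]
as required.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Each special peak lies in $I$ with probability $p$, and by Lemma~\ref{lem-peak} it lies in $\Sigma$ with probability $1-2p$. Taking expectations in Lemma~\ref{lem-error} gives
\[
\mathbb{E}\bigl[2w(J_1)+w(J_2)\bigr]\le 2+\Bigl(\frac p2-(1-2p)\Bigr)w(\Pi)\le2,
\]
since $p<2/5$. This contradicts~\eqref{eq-lower}.
\end{proof}

\end{document}
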